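\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{The lightest $5/2^-$ $\Xi$ pentaquark in the quark cluster model has isospin $3/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two isospin-$1/2$ $qss\bar qq$ states with $J^P=5/2^-$ have been proposed as candidates for the $\Xi(2250)$.
We treat this sector analytically with the resonating group method, using measured thresholds and including isospin $3/2$.
The flavor-independent force is arbitrary. Flavor breaking enters through quark masses, contact terms and a repulsive annihilation force.
Under an explicit condition on one contact coupling, we prove that the lowest isospin-$3/2$ level lies between $0$ and $\frac32(M_\omega-M_\rho)\simeq11$ MeV below the lowest isospin-$1/2$ level.
A $\Xi$ pentaquark at the proposed mass of 2233 MeV therefore requires an exotic quartet, with charges from $-2$ to $+1$, at 2222--2233 MeV.
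For a definite Hamiltonian with $\sigma$ exchange, we also prove that the quartet and the lower doublet are bound, and that a second doublet exists below the $\Xi^*\rho$ threshold when annihilation is neglected.
\end{abstract}

\maketitle

\section{Introduction}

The excited $\Xi$ baryons are among the least known light hadrons, and most have no measured spin or parity~\cite{PDG,Crede}.
The $\Xi(2250)$ is typical.
Its reported masses run from 2189 to 2295 MeV, and its reported widths from less than 30 MeV to 130 MeV.
It lies near the $\Sigma^*\bar K^*$ and $\Xi^*\rho$ thresholds, which makes a five-quark interpretation natural.

Five-quark states were first studied as compact objects.
In the bag model, multiquark states with the same quark content and different isospin can be degenerate when annihilation is neglected~\cite{Jaffe,Strottman}.
The same mechanism relates the $I=1/2$ and $I=3/2$ cascades in the diquark model~\cite{JW}.
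These calculations do not include the relative motion of a baryon and a meson.

Hadronic models give a different pattern.
Vector-meson exchange between decuplet baryons and vector mesons is attractive for strangeness $-2$ and $I=1/2$, but repulsive for $I=3/2$, so no exotic state appears~\cite{Sarkar}.
This approach has recently been applied to the $\Omega(2380)$~\cite{Li}.
For the $\Xi(2250)$, a coupled-channel unitary model suggests $J^P=3/2^-$~\cite{Gamermann}, and QCD sum rules suggest $3/2^+$~\cite{SumRule}.

The closest work is that of Yan \textit{et al.}~\cite{Yan}, who solved the $I=1/2$ $qss\bar qq$ problem ($q=u,d$) numerically in the quark delocalization color screening model.
They obtained five states, three of which match the $\Xi(2250)$.
Two of those have $J^P=5/2^-$: a mainly $\Sigma^*\bar K^*$ state at 2233 MeV and a $\Xi^*\rho$ state at 2240 MeV.
The masses were shifted after the calculation, because the model thresholds differ from the measured ones.
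The $\Xi^*\rho$ threshold lies 161 MeV above $\Sigma^*\bar K^*$ instead of about 30 MeV, and $\Xi^*\omega$ lies 48 MeV below $\Xi^*\rho$ instead of 7 MeV above it.

Here we put the measured thresholds into the Hamiltonian and treat the $5/2^-$ sector in closed form.
The degeneracy known from compact models is our starting point.
It does not settle which state is lightest, because the $I=1/2$ system has a second sector with no exotic partner.
Our main result is an operator inequality that places this second sector higher, for every relative wave function and every flavor-independent force.
It follows that the $5/2^-$ spectrum proposed in Ref.~\cite{Yan} must be completed by an isospin quartet.

Section II gives the model and its kernels.
Section III contains the ordering of levels, a bound-state calculation and the consequences for the $\Xi(2250)$.
Section IV is a summary.

\section{Theoretical formalism}

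\subsection{Quark cluster model}

Particles 1 and 2 are light quarks, 3 and 4 are strange quarks, and 5 is a light antiquark.
As in Ref.~\cite{Yan}, we keep central forces and $S$ waves.
For $J^P=5/2^-$ all five spins are parallel, so spin-spin forces act as spin-independent ones.
At zero total momentum,
\begin{equation}
H=H_0+V_A,\qquad H_0=\sum_{i=1}^5\Big(m_i+\frac{\boldsymbol p_i^2}{2m_i}\Big)+V_0+V_1 .
\label{H}
\end{equation}

The term $V_0$ is any Hermitian operator on color and position that is invariant under translations, rotations and permutations of the four quarks, and that leaves $H$ bounded below.
It may contain confinement, gluon exchange, $\sigma$ exchange, SU(3)-symmetric Goldstone exchange between quarks, and nonlocal or many-body forces.

The flavor-dependent force is
\begin{equation}
V_1=\hat\delta_{12}\big(\alpha\,\Pi^{\bar3}_{12}+y\,\Pi^{6}_{12}\big)-\alpha'\,\hat\delta_{34}\Pi^{\bar3}_{34}
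+\beta\,\big(C_{15}\hat\delta_{15}+C_{25}\hat\delta_{25}\big).
\end{equation}
Here $\hat\delta_{ij}=(2\pi b^2)^{3/2}\delta^3(\boldsymbol r_{ij})$, $b$ is the size parameter of the quark orbitals, and $\Pi^{\bar3}$ and $\Pi^6$ are color projectors.
We write $C_{ij}=-\frac38\boldsymbol\lambda_i\cdot\boldsymbol\lambda_j$ for two quarks and $C_{i5}=-\frac3{16}\boldsymbol\lambda_i\cdot\boldsymbol\lambda_5$, so that both equal 1 inside a hadron.
The $qs$ and $s\bar q$ forces serve as the reference and belong to $V_0$.
The quark part of $V_1$ is then the most general flavor-dependent contact force, since an $ss$ pair at contact cannot be a color sextet.
The antiquark part has the color structure of gluon exchange~\cite{DGG}.

Annihilation acts on isoscalar quark-antiquark pairs:
\begin{equation}
V_A=h_1\Pi_1+h_2\Pi_2,\qquad \Pi_i=\tfrac14(1-\boldsymbol\tau_i\cdot\boldsymbol\tau_5),\qquad 0\le h_i\le\varepsilon .
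\label{VA}
\end{equation}
We take $h_i$ to be $\varepsilon$ times the projector of the pair $(i,5)$ on the color and orbital state of the meson, so that $\varepsilon=M_\omega-M_\rho$.
This term replaces the quark-antiquark pion exchange of Ref.~\cite{Yan}, which gives a splitting of the opposite sign.

Define $\kappa=1/m_q-1/m_s$, $w=\kappa/8b^2$ and $\xi=\alpha-\alpha'$.
For Gaussian orbitals, $\langle\boldsymbol p_i^2\rangle$ is $1/b^2$ in a baryon and $3/4b^2$ in a meson.
Hence
\begin{align}
M_{\Xi^*}-M_{\Sigma^*}&=m_s-m_q-4w-\alpha-\alpha',\nonumber\\
M_{K^*}-M_\rho&=m_s-m_q-3w-\beta,\label{masses}\\
M_\Delta-2M_{\Sigma^*}+M_{\Xi^*}&=\xi .\nonumber
\end{align}
These relations fix $\alpha$, $\alpha'$ and $\beta$, and constants in the confinement fix $M_{\Sigma^*}$ and $M_{K^*}$.
The threshold splitting is
\begin{equation}
\Delta_{\rm th}=M_{\Xi^*}+M_\rho-M_{\Sigma^*}-M_{K^*}=\beta-w-\alpha-\alpha' .
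\end{equation}
The values are listed in Table~\ref{par}.

\begin{table}[ht]
\caption{\label{par}Inputs and derived quantities in MeV. The quark masses and $b=0.518$ fm are those of Ref.~\cite{Yan}. Hadron masses are isospin averages~\cite{PDG}.}
\begin{tabular}{cccccccc}
\hline\hline
$m_q$&$m_s$&$M_\Delta$&$M_{\Sigma^*}$&$M_{\Xi^*}$&$M_\rho$&$M_\omega$&$M_{K^*}$\\
313&573&1232&1384.6&1533.4&775.3&782.7&893.6\\
\hline
$w$&$\beta$&$\xi$&$\varepsilon$&$\Delta_{\rm th}$&$\Sigma^*\bar K^*$&$\Xi^*\rho$&$\Xi^*\omega$\\
26.3&62.8&$-3.8$&7.4&30.5&2278.2&2308.7&2316.1\\
\hline\hline
\end{tabular}
\end{table}

The sextet coupling $y$ is not fixed by these masses.
We assume
\begin{equation}
\beta\ge0,\qquad \xi\le0,\qquad y\ge\max\Big\{\frac\xi4-\frac{15w}{16},\ \frac\xi2-\frac\beta4\Big\}.
\label{cond}
\end{equation}
For Table~\ref{par} the last condition is $y\ge-17.6$ MeV.
The contact part of the gluon exchange in Ref.~\cite{Yan} gives $y\simeq-15$ MeV.
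Pion exchange is repulsive in an isoscalar spin-one pair and raises $y$.

\subsection{Resonating group method}

We use the frozen clusters of the quark cluster model~\cite{Oka} and the standard generating-function method for their kernels~\cite{Horiuchi}.
Let
\begin{equation}
\Phi_4[\chi]=\phi_B(123)\,\phi_M(45)\,\chi(\boldsymbol R),\qquad \Phi_k[\chi]=-P_{k4}\Phi_4[\chi]\quad(k=1,2,3).
\end{equation}
The clusters are color singlets built from orbitals $e^{-r^2/2b^2}$, and $\boldsymbol R=(\boldsymbol r_1+\boldsymbol r_2+\boldsymbol r_3)/3-(\boldsymbol r_4+\boldsymbol r_5)/2$.
The $S$-wave function $\chi$ is arbitrary.
In $\Phi_k$, quark $k$ is in the meson, and a permutation $\pi$ acts as $\pi\Phi_k={\rm sgn}(\pi)\Phi_{\pi(k)}$.
A five-body operator $A$ defines operators $A_{kl}=\langle\Phi_k|A|\Phi_l\rangle$ acting on $\chi$.

Put $\boldsymbol x=\sqrt{6/5}\,\boldsymbol R/b$, $\boldsymbol p=-i\nabla_x$, $\boldsymbol a=(\boldsymbol x+i\boldsymbol p)/\sqrt2$ and $\hat n=\boldsymbol a^\dagger\cdot\boldsymbol a$.
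By the kernel of an operator we mean its matrix element between the states $|\boldsymbol z\rangle=e^{\boldsymbol z\cdot\boldsymbol a^\dagger}|0\rangle$ and $|\boldsymbol z'\rangle$.
With a center-of-mass Gaussian included, $\Phi_k[\boldsymbol z]$ is a product of single-particle Gaussians.
Their centers $\boldsymbol u_i$ are $\frac25\boldsymbol S$ in the baryon and $-\frac35\boldsymbol S$ in the meson, with $\boldsymbol S=\sqrt{5/3}\,b\boldsymbol z$.

The orbital overlap is $\exp(\sum_i\boldsymbol u_i\cdot\boldsymbol u_i'/2b^2)=e^{c\,\boldsymbol z\cdot\boldsymbol z'}$, where $c=1$ for $k=l$ and $c=1/6$ for $k\ne l$.
The color overlap for $k\neq l$, including the sign, is $-1/3$.
After the center-of-mass motion is removed, Gaussian integration multiplies the overlap by
\begin{equation}
\boldsymbol p_i^2\to\frac{6}{5b^2}-\frac{(\boldsymbol u_i-\boldsymbol u_i')^2}{4b^4},\qquad
e^{-\gamma r_{ij}^2}\to\frac{\exp[-\gamma d^2/(1+2\gamma b^2)]}{(1+2\gamma b^2)^{3/2}},\qquad
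\hat\delta_{ij}\to e^{-d^2/2b^2},
\label{rules}
\end{equation}
where $\boldsymbol d=(\boldsymbol u_i+\boldsymbol u_i'-\boldsymbol u_j-\boldsymbol u_j')/2$.
The contact kernels can therefore be expressed through
\begin{equation}
Q=6^{-\hat n},\quad F=e^{-\nu a^{\dagger2}/2},\quad U=FQ+QF^\dagger,\quad
L_\pm=F\big(\tfrac16\pm\nu\big)^{\hat n}F^\dagger,\qquad \nu=\tfrac5{12}.
\end{equation}
Comparison of kernels shows that $L_+$ is multiplication by $(12/7)^{3/2}e^{-5x^2/7}$.

Table~\ref{kern} lists all pairs.
For $k\ne l$, five of the color factors are eigenvalues in the bra or the ket.
The other two follow from $\sum_{j\ne i}\boldsymbol\lambda_i\cdot\boldsymbol\lambda_j=-16/3$.

\begin{table}[ht]
\caption{\label{kern}Pair elements between $\Phi_k$ and $\Phi_l$. For $k\ne l$, the two remaining quarks are $i$ and $j$, and every element carries the additional factor $-1/3$. The last column is used in Sec.~III\,B.}
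\begin{tabular}{llcccc}
\hline\hline
&Pair&$\boldsymbol\lambda\cdot\boldsymbol\lambda$&$\pm\boldsymbol d$&$\hat\delta$&$s^2$\\
\hline
$k=l$&in the baryon&$-8/3$&0&1&1\\
&in the meson&$-16/3$&0&1&1\\
&between clusters&0&$(\boldsymbol S+\boldsymbol S')/2$&$L_+$&$8/3$\\
\hline
$k\ne l$&$(i,j)$&$-8/3$&0&$Q$&1\\
&$(i,k)$&$-8/3$&$\boldsymbol S/2$&$FQ$&$41/32$\\
&$(i,l)$&$-8/3$&$\boldsymbol S'/2$&$QF^\dagger$&$41/32$\\
&$(k,l)$&$16/3$&$(\boldsymbol S-\boldsymbol S')/2$&$L_+$&$3/2$\\
&$(l,5)$&$-16/3$&$\boldsymbol S/2$&$FQ$&$41/32$\\
&$(k,5)$&$-16/3$&$\boldsymbol S'/2$&$QF^\dagger$&$41/32$\\
&$(i,5)$&$8/3$&$(\boldsymbol S+\boldsymbol S')/2$&$L_-$&$13/8$\\
\hline\hline
\end{tabular}
\end{table}

\subsection{Wave function of the $qss\bar qq$ system}

Let $T$ be the isospin of the two light quarks.
The operator $H_0$ conserves $T$ and does not act on the antiquark isospin.
The $I=1/2$ space is the sum of a $T=0$ and a $T=1$ sector, and the $I=3/2$ space is a second copy of the $T=1$ sector.
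Moreover,
\begin{equation}
\Pi_1+\Pi_2=\tfrac12,\ \tfrac32,\ 0\qquad\text{for}\qquad (T,I)=(0,\tfrac12),\ (1,\tfrac12),\ (1,\tfrac32).
\label{Pi}
\end{equation}
Thus $V_A$ vanishes for $I=3/2$, and $0\le V_A\le3\varepsilon/2$ for $I=1/2$.

The color-orbital wave function is odd under $P_{34}$ and has the sign $(-1)^T$ under $P_{12}$.
Every $T=0$ cluster state therefore has the form $\Psi_0[\chi]$, and the $T=1$ sector contains the states $\Psi_1[\chi]$, where
\begin{equation}
\Psi_0=\frac{\Phi_1-\Phi_2}{\sqrt2},\qquad \Psi_1=\frac{\Phi_1+\Phi_2-\Phi_3-\Phi_4}{2}.
\end{equation}
The terms $\Phi_{1,2}$ describe $\Xi^*\rho$ and $\Xi^*\omega$, and $\Phi_{3,4}$ describe $\Sigma^*\bar K^*$.
A general $T=1$ state has independent functions in these two parts.
For $I=1/2$, isospin recoupling gives the weight ratio $\Xi^*\rho:\Xi^*\omega=3:1$ for $T=0$ and $1:3$ for $T=1$.

For an operator $A$ that commutes with $P_{12}$ and $P_{34}$, the elements in $\Psi_0$ and $\Psi_1$ are
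\begin{equation}
A^{(0)}=A_{11}-A_{12},\qquad A^{(1)}=\tfrac12(A_{11}+A_{12}+A_{33}+A_{34})-A_{13}-A_{31}.
\end{equation}
They coincide if $A$ is symmetric in all four quarks.
In particular $V_0^{(0)}=V_0^{(1)}$, and both states have the norm operator
\begin{equation}
\mathcal N=1+Q/3\ \ge1 .
\end{equation}

At contact, the pair $(3,4)$ is a color antitriplet.
The pair $(1,2)$ is an antitriplet for $T=1$ and a sextet for $T=0$.
For $A=C_{12}\hat\delta_{12}$, Table~\ref{kern} gives
\[
A_{11}=0,\quad A_{33}=1,\quad A_{12}=\tfrac23L_+,\quad A_{34}=-\tfrac13Q,\quad A_{13}+A_{31}=-\tfrac13U .
\]
The elements of $C_{34}\hat\delta_{34}$ follow by exchanging $(1,2)$ with $(3,4)$, and $\hat\delta_{12}^{(0)}=\frac43L_+$.
For $A=C_{15}\hat\delta_{15}+C_{25}\hat\delta_{25}$,
\[
A_{11}=1,\quad A_{33}=0,\quad A_{12}=-\tfrac13U,\quad A_{34}=\tfrac13L_-,\quad A_{13}+A_{31}=\tfrac13(L_--U).
\]
Collecting these terms,
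\begin{align}
V_1^{(0)}&=(\beta-\alpha')\mathcal N+\frac\beta3(U-Q)+\frac{4y}3L_+,\label{V10}\\
V_1^{(1)}&=\frac{\beta+\xi}2\,\mathcal N+\frac\xi3(L_++U-Q)+\frac\beta6(U-Q-L_-).\label{V11}
\end{align}

The kinetic energy is
\begin{equation}
\frac14\Big(\frac1{m_q}+\frac1{m_s}\Big)\sum_{i=1}^5\boldsymbol p_i^2+\frac\kappa4\boldsymbol p_5^2+X,\qquad
X=\frac\kappa4\big(\boldsymbol p_1^2+\boldsymbol p_2^2-\boldsymbol p_3^2-\boldsymbol p_4^2\big).
\label{kin}
\end{equation}
Only $X$ distinguishes the quarks.
It changes sign when $(1,2)$ and $(3,4)$ are exchanged, so $X^{(1)}=0$.
By Eq.~(\ref{rules}), the kernels of $X_{11}$ and $X_{12}$ are
\[
-\frac w6(\boldsymbol z-\boldsymbol z')^2e^{\boldsymbol z\cdot\boldsymbol z'}\qquad\text{and}\qquad
\frac w{18}\big(z^2+z'^2+8\boldsymbol z\cdot\boldsymbol z'\big)e^{\boldsymbol z\cdot\boldsymbol z'/6}.
\]
Using $p^2=\hat n+\frac32-\frac12(a^2+a^{\dagger2})$, we obtain
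\begin{equation}
X^{(0)}=-\frac w2\mathcal N+\frac w3(p^2+Z),\qquad Z=\frac Q2-8\hat nQ-\frac{a^{\dagger2}Q+Qa^2}{6}.
\label{X0}
\end{equation}

\section{Results and discussions}

\subsection{Ordering of the $I=1/2$ and $I=3/2$ levels}

Let $M_I$ be the lowest energy in the cluster space with isospin $I$, and let $N_I(E)$ be the number of multiplets below $E$.
Define
\begin{equation}
g=\frac{\Delta_{\rm th}}2-\frac{m_s-m_q-(M_{K^*}-M_\rho)-2\xi}{15}.
\label{g}
\end{equation}
Table~\ref{par} gives $g=5.3$ MeV.
The value does not depend on $b$, and it is positive whenever $m_s-m_q<339$ MeV.

\textit{For every Hamiltonian (\ref{H}) that satisfies Eq.~(\ref{cond}) and has $g\ge0$,}
\begin{equation}
M_{1/2}-\tfrac32\varepsilon\ \le\ M_{3/2}\ \le\ M_{1/2},\qquad
N_{1/2}(E)\le N_{3/2}(E)+N_{3/2}(E-g).
\label{main}
\end{equation}

To prove this, consider $D=H_0^{(0)}-H_0^{(1)}$.
The unknown force $V_0$ cancels in this difference.
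Equations (\ref{V10}), (\ref{V11}) and (\ref{X0}) give
\begin{equation}
D=\frac{\Delta_{\rm th}}2\mathcal N+\frac w3(p^2+Z)+\frac{\beta-2\xi}6(U-Q)+\frac\beta6L_--\zeta L_+,\qquad \zeta=\frac{\xi-4y}3 .
\label{D}
\end{equation}
We show that $D\ge g\mathcal N$.
With $|e\rangle=F|0\rangle$, the following estimates hold on $S$ waves:
\begin{align}
Z&\ge-\tfrac35,\label{e1}\\
U-Q&\ge|e\rangle\langle e|-\tfrac25,\qquad L_-\ge|e\rangle\langle e|,\label{e2}\\
L_+&\le|e\rangle\langle e|+\tfrac4{15}p^2.\label{e3}
\end{align}
We use the oscillator states $|m\rangle$ with $\hat n=2m$, for which
$\frac12a^{\dagger2}|m\rangle=\sqrt{(m+1)(m+3/2)}\,|m+1\rangle$.

\textit{Proof of Eq.~(\ref{e1}).}
The matrix $Z$ is tridiagonal.
Its diagonal elements are $(\frac12-16m)36^{-m}$, and its off-diagonal elements are $-o_m$, with $o_m=\frac13\sqrt{(m+1)(m+3/2)}\,36^{-m}$.
For a vector with components $c_m$, apply
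\[
2|c_mc_{m+1}|\le\theta_m|c_m|^2+|c_{m+1}|^2/\theta_m
\]
with $\theta_0=11/(10\,o_0)$, $\theta_1=1/2$ and $\theta_m=1$ otherwise.
The resulting coefficient of $|c_0|^2$ is $-3/5$.
That of $|c_1|^2$ is $-\frac{31}{72}-\frac5{33}-\frac{\sqrt5}{216}>-0.593$, and all the others exceed $-0.07$.

\textit{Proof of Eq.~(\ref{e2}).}
Since $\hat n$ is even, both $L_-$ and $FQF^\dagger$ are sums of positive terms, the first of which is $|e\rangle\langle e|$.
Also,
\[
U-Q=FQF^\dagger-W,\qquad W=(1-F)Q(1-F)^\dagger\ge0 .
\]
It is enough to show that ${\rm Tr}\,W<2/5$.
The vector $F|m\rangle$ equals $|m\rangle$ plus higher states, so
\[
{\rm Tr}\,W=\sum_{m\ge0}\frac{f(m)-1}{36^m},\qquad
f(m)=\|F|m\rangle\|^2=\sum_{j\ge0}\frac{(m+1)_j(m+3/2)_j}{j!^2}\,\nu^{2j},
\]
where $(\cdot)_j$ is the rising factorial.
We have $f(0)=(1-\nu^2)^{-3/2}$ and $f(1)=(1+\frac32\nu^2)(1-\nu^2)^{-7/2}$.
For $m\ge2$, bounding the series by the product of two binomial series gives $f(m)\le(1-\nu)^{-2m-5/2}$.
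The three contributions are at most $0.3312$, $0.0405$ and $0.0280$, and their sum is below $2/5$.

\textit{Proof of Eq.~(\ref{e3}).}
Let $G=1/p^2$ and $B=G^{1/2}(L_+-|e\rangle\langle e|)G^{1/2}$.
We bound $\|B\|$ by its Hilbert--Schmidt norm, using
\[
{\rm Tr}\,B^2={\rm Tr}(L_+G)^2-2\langle e|GL_+G|e\rangle+\langle e|G|e\rangle^2 .
\]
On reduced radial functions, $G$ has the integral kernel $\min(x,x')$.
Since $|e\rangle=L_+|0\rangle$, its wave function is $(12/7)^{3/2}\pi^{-3/4}e^{-17x^2/14}$, and $Ge$ is proportional to ${\rm erf}(\sqrt{17/14}\,x)/x$.
With
\[
\int_0^\infty e^{-\gamma x^2}{\rm erf}^2(\sqrt\mu\,x)\,dx=\frac1{\sqrt{\pi\gamma}}\arcsin\frac{\mu}{\mu+\gamma},
\]
the three integrals are
\begin{align*}
{\rm Tr}(L_+G)^2&=\frac{1728}{175}\,\frac{\pi-2}{8}=1.40905,\\
\langle e|GL_+G|e\rangle&=\frac14\Big(\frac{12}7\Big)^{9/2}\Big(\frac{14}{17}\Big)^3\sqrt{\frac75}\,\arcsin\frac{17}{27}=1.27237,\\
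\langle e|G|e\rangle&=\frac{14}{17}\Big(\frac{144}{119}\Big)^{3/2}=1.09623 .
\end{align*}
Thus ${\rm Tr}\,B^2<0.067<(4/15)^2$, which proves Eq.~(\ref{e3}).

We now insert the estimates into Eq.~(\ref{D}).
Put $\zeta_+=\max(\zeta,0)$.
Since $L_+\ge0$,
\[
D-\frac{\Delta_{\rm th}}2\mathcal N\ \ge\ -\frac w5-\frac{\beta-2\xi}{15}
+\Big(\frac w3-\frac{4\zeta_+}{15}\Big)p^2+\Big(\frac{\beta-\xi}3-\zeta_+\Big)|e\rangle\langle e| .
\]
Condition (\ref{cond}) makes the last two terms nonnegative.
By Eq.~(\ref{masses}), $\beta+3w=m_s-m_q-(M_{K^*}-M_\rho)$.
Together with $\mathcal N\ge1$, this gives $D\ge g\mathcal N$.

The map $\Psi_0[\chi]\mapsto\Psi_1[\chi]$ is defined on the whole $T=0$ sector.
It preserves the norm and lowers the energy by at least $g$.
By the min-max principle, the $k$th levels of $H_0$ in the two sectors obey
\begin{equation}
E_k^{T=0}\ge E_k^{T=1}+g\qquad\text{for every }k .
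\end{equation}
For $I=3/2$ the levels of $H$ are exactly the $E_k^{T=1}$.
For $I=1/2$ we have $H_0\le H\le H_0+3\varepsilon/2$, and $H_0$ has the levels of both sectors.
Both statements in Eq.~(\ref{main}) follow.

A weaker result holds without frozen clusters.
Take any model space that is invariant under separate isospin rotations of the quarks and the antiquark.
It may contain hidden-color states and delocalized orbitals.
Let $H_0$ be any Hamiltonian with this invariance, and keep $V_A$ as in Eq.~(\ref{VA}).
The bound $M_{3/2}\ge M_{1/2}-3\varepsilon/2$ is unchanged.

Suppose that $\psi=\psi_0+\psi_1$ is a normalized $I=1/2$ eigenstate of mass $M$, whose $T=1$ part $\psi_1$ has weight $P>0$.
Projecting the eigenvalue equation on $\psi_1$ and taking the real part gives
\[
\langle\psi_1|H_0|\psi_1\rangle=PM-\big\|V_A^{1/2}(\psi_1+\tfrac12\psi_0)\big\|^2+\tfrac14\langle\psi_0|V_A|\psi_0\rangle .
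\]
By Eq.~(\ref{Pi}), the last term is at most $\varepsilon(1-P)/8$.
Recoupling $\psi_1$ to $I=3/2$ then yields
\begin{equation}
M_{3/2}\le M+\frac{1-P}{8P}\,\varepsilon .
\label{general}
\end{equation}
The correction is below 1 MeV for $P\ge1/2$.
This applies to a state dominated by $\Sigma^*\bar K^*$, which is a pure $T=1$ channel.

\subsection{Bound-state calculation}

Equation (\ref{main}) orders the levels but does not say that they are bound.
We now prove binding for a definite Hamiltonian.
Let $V_0$ be the sum over all pairs of
\begin{equation}
\boldsymbol\lambda_i\cdot\boldsymbol\lambda_j\Big\{-a_c(r^2+{\rm const})+\frac{\alpha_s}4\Big[\frac1r-\frac\pi2\delta^3(\boldsymbol r)\Big(\frac1{m_q^2}+\frac1{m_s^2}+\frac4{3m_qm_s}\Big)\Big]\Big\}
-G_\sigma\frac{e^{-m_\sigma r}-e^{-\Lambda r}}r .
\end{equation}
We take $\alpha_s=0.524$ between quarks and $1.783$ between a quark and the antiquark.
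These are the $qs$ and $s\bar q$ values of Ref.~\cite{Yan}.
For the $\sigma$ term, $G_\sigma=(g_{ch}^2/4\pi)\Lambda^2/(\Lambda^2-m_\sigma^2)$ with $g_{ch}=2.621$, $m_\sigma=595$ MeV and $\Lambda=1100$ MeV.
These values come from the two-nucleon fit of the chiral SU(3) quark model~\cite{Zhang,HuangZ}.
We apply this force equally to all pairs and omit the other mesons of that model.

The trial state is $\Psi_1[\chi]$, with the Gaussian $|\chi\rangle=e^{ta^{\dagger2}/2}|0\rangle$ and $t=2/3$.
All expectation values follow from
\begin{equation}
\langle\chi|e^{-Aa^{\dagger2}/2}\,c^{\hat n}\,e^{-A'a^2/2}|\chi\rangle=\big[(1+At)(1+A't)-c^2t^2\big]^{-3/2}
\label{gauss}
\end{equation}
and its derivatives in $A$, $A'$ and $c$.
Write $n_c=(1-c^2t^2)^{-3/2}$.
Then $n_1=2.41495$, $n_{1/6}=1.01881$ and $\langle\mathcal N\rangle=n_1+n_{1/6}/3=2.75456$.
The threshold parts of all terms add up to $\bar M\langle\mathcal N\rangle$, where $\bar M=2293.45$ MeV is the mean of the $\Sigma^*\bar K^*$ and $\Xi^*\rho$ thresholds.
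We list the remainders.

Let $\bar\omega=(1/m_q+1/m_s)/2b^2=358.4$ MeV.
After their threshold values are subtracted, the first two terms of Eq.~(\ref{kin}) multiply the overlap by
\[
\frac{\bar\omega}4\big(3-z^2-z'^2+2c\,\boldsymbol z\cdot\boldsymbol z'\big)+\frac{3w}{10}\big[3-(\boldsymbol z-\boldsymbol z')^2\big].
\]
Their contribution is $K_1+K_{1/6}/3=110.0$ MeV, where
\begin{equation}
K_c=n_c^{5/3}\Big\{\frac{3\bar\omega}4\big(1-2t+c^2t^2\big)+\frac{9w}{10}\big[1-2t+(2c-c^2)t^2\big]\Big\}.
\end{equation}

By Eqs.~(\ref{rules}) and (\ref{gauss}), a pair potential $v(r)$ has the orbital element $n_c\bar v(s^2)$.
Here $\bar v(s^2)$ is the average of $v$ over a Gaussian of variance $s^2b^2$ in each direction, with $s^2$ given in Table~\ref{kern}.
This is checked first for Gaussian $v$ and extends to their superpositions and limits.
Forces of the forms $C_{ij}v$, $C_{i5}v$ and color-independent $v$ therefore contribute, respectively,
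\begin{align}
O_{qq}&=\tfrac23n_{1/6}\big[2\bar v(\tfrac{41}{32})-\bar v(1)-\bar v(\tfrac32)\big],\nonumber\\
O_{q\bar q}&=\tfrac13n_{1/6}\big[2\bar v(\tfrac{41}{32})-\bar v(1)-\bar v(\tfrac{13}8)\big],\\
O_\sigma&=6n_1\bar v(\tfrac83)+\tfrac13n_{1/6}\big[6\bar v(\tfrac{41}{32})+2\bar v(\tfrac{13}8)+\bar v(\tfrac32)-3\bar v(1)\big].\nonumber
\end{align}

The confinement terms cancel in $O_{qq}+O_{q\bar q}$.
For gluon exchange, $\bar v=-106.2/s+39.8/s^3$ MeV between quarks and $\bar v=-722.6/s+271.2/s^3$ MeV for the antiquark.
These give $O_{qq}+O_{q\bar q}=-6.1$ MeV.
For $\sigma$ exchange,
\[
\bar v(s^2)=-\frac{G_\sigma\sqrt{2/\pi}}{sb}\Big[\varphi\Big(\frac{\Lambda sb}{\sqrt2}\Big)-\varphi\Big(\frac{m_\sigma sb}{\sqrt2}\Big)\Big],\qquad
\varphi(x)=\sqrt\pi\,xe^{x^2}{\rm erfc}\,x .
\]
At $s^2=1,\frac{41}{32},\frac32,\frac{13}8,\frac83$ its values are $-29.15$, $-22.82$, $-19.39$, $-17.81$ and $-10.21$ MeV.
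Hence $O_\sigma=-183.4$ MeV.

Finally, $\langle U-Q\rangle=0.3862$, $\langle L_+\rangle=0.5546$ and $\langle L_-\rangle=0.4918$, so the remainder of Eq.~(\ref{V11}) is $-2.3$ MeV.
The variational principle gives, in MeV,
\begin{equation}
M_{3/2}\le2293.45+\frac{110.0-6.1-183.4-2.3}{2.75456}<2264,\qquad M_{1/2}\le M_{3/2}+\tfrac32\varepsilon<2275 .
\label{bound}
\end{equation}
In both channels the continuum begins at the $\Sigma^*\bar K^*$ threshold, 2278.2 MeV.
The quartet and the doublet are therefore bound.
The quartet remains bound if the $\sigma$ force is weakened by 20\%.

The same $\chi$ can be used for $T=0$.
Equation (\ref{gauss}) gives $\langle p^2+Z\rangle=0.2406$, so that $\langle D\rangle/\langle\mathcal N\rangle=19.8\ {\rm MeV}+0.268\,y$.
Thus
\begin{equation}
E_1^{T=0}<2284\ {\rm MeV}+0.27\,y .
\end{equation}
For $y<90$ MeV this is below $\Xi^*\rho$, the only threshold of $H_0$ in that sector.
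Hence $H_0$ has a second $I=1/2$ bound state.
If it lies above the $\Sigma^*\bar K^*$ threshold, it can decay into that channel only through $V_A$.

\subsection{Consequences for the $\Xi(2250)$}

The results are collected in Table~\ref{res}.
The two doublets have the pattern found in Ref.~\cite{Yan}: a lower state that contains $\Sigma^*\bar K^*$ and an upper state that is mainly $\Xi^*\rho$.
They are now identified as the $T=1$ and $T=0$ states, and they are obtained without shifting any mass.

\begin{table}[ht]
\caption{\label{res}The $J^P=5/2^-$ states, with masses in MeV. The channel ratios and the last mass refer to $V_A=0$.}
\begin{tabular}{cclcc}
\hline\hline
$I$&$T$&Channels&From Eq.~(\ref{main})&Model of Sec.~III\,B\\
\hline
$3/2$&1&$\Sigma^*\bar K^*$, $\Xi^*\rho$&2222--2233&$<2264$\\
$1/2$&1&$\Sigma^*\bar K^*$, $\Xi^*\rho:\Xi^*\omega=1:3$&2233 (input~\cite{Yan})&$<2275$\\
$1/2$&0&$\Xi^*\rho:\Xi^*\omega=3:1$&&$<2284+0.27y$\\
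\hline\hline
\end{tabular}
\end{table}

Suppose that 2233 MeV is the physical mass of the lowest doublet and that the dynamics has the form (\ref{H}).
Equation (\ref{main}) then gives
\begin{equation}
2222\ {\rm MeV}\lesssim M_{3/2}\le2233\ {\rm MeV},
\end{equation}
whatever flavor-independent force produces the binding.
Without frozen clusters, Eq.~(\ref{general}) gives the upper limit 2234 MeV for a doublet with $P\ge1/2$.

The quartet is easily missed in a single-channel analysis.
For $I=3/2$, each of the channels $\Sigma^*\bar K^*$ and $\Xi^*\rho$ has the Pauli-suppressed norm $1-Q/3$.
The enhanced norm $1+Q/3$ appears only in their coupled combination.
For $I=1/2$, the single-channel norms of $\Sigma^*\bar K^*$, $\Xi^*\omega$ and $\Xi^*\rho$ are $1-Q/3$, $1-Q/6$ and $1+Q/6$.
This is the order of increasing attraction reported in Ref.~\cite{Yan}.

The members $ddss\bar u$ and $uuss\bar d$ have charges $-2$ and $+1$, which no three-quark $\Xi$ can have.
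The second can be sought in $\Sigma^{*+}\bar K^{*0}\to\Lambda\pi^+K^-\pi^+$.
The widths of the constituents suggest a total width of order 100 MeV; this is an estimate, not a bound.
The quartet should therefore be separated from the doublets by charge rather than by mass.
Its observation would distinguish quark exchange from the vector-exchange mechanism of Ref.~\cite{Sarkar}.

\section{Summary}

We have studied the $S$-wave $qss\bar qq$ system with $J^P=5/2^-$, using closed-form resonating group kernels and measured thresholds.
Our conclusions are the following.

(1) Under condition (\ref{cond}), the lowest level has $I=3/2$ for every flavor-independent force.
The lowest $I=1/2$ level lies at most $\frac32(M_\omega-M_\rho)$ above it.

(2) Within this class of models, a $5/2^-$ $\Xi(2250)$ at 2233 MeV requires an exotic quartet at 2222--2233 MeV.
The absence of such a quartet would exclude this interpretation.

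(3) With the $\sigma$ exchange of Sec.~III\,B, the quartet and the lower doublet are bound.
A second doublet exists below the $\Xi^*\rho$ threshold when annihilation is neglected.

The masses in the explicit model are upper bounds, and the binding there depends on the $\sigma$ strength.
We have omitted tensor forces, hidden-strangeness channels, mass shifts from the widths of the constituents, and mixing with three-quark states.
The $1/2^-$ and $3/2^-$ assignments of Ref.~\cite{Yan} are not tested here.
Those states lie in the continuum of pseudoscalar channels, where annihilation is strong, and they require a different argument.

\end{document}
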